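\documentclass[aps,letterpaper,nofootinbib,showpacs,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On a Nonlinear Hankel Transform for Vacuum Axisymmetric Solutions of General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hankel-transform solutions of the Papapetrou class are extended to the full stationary axisymmetric vacuum equations. The Ernst potential is given by an explicit series in an arbitrary holomorphic function. If that function has modulus less than 1, the series converges globally and the metric has no singularity or ergoregion. The constant 1 is sharp. It is also shown that an asymptotically flat rotating solution is determined by its rotation function $\omega$ alone, through an explicit formula, exactly when it lies outside the Papapetrou class.
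\end{abstract}
\pacs{04.20.Jb}
\keywords{axisymmetric solutions, Ernst equation}
\maketitle

\section{Static Solutions and the Papapetrou Class}

In Weyl coordinates a stationary axisymmetric vacuum metric has the form
\begin{equation}\label{metric}
ds^2=f(dt-\omega\,d\varphi)^2-f^{-1}\left[e^{2\mu}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],\qquad f>0 .
\end{equation}
Let $\nabla$ and $\Delta$ be the flat three dimensional operators, and put $r^2=\rho^2+z^2$. Apart from a quadrature for $\mu$, the field equations are
\begin{equation}\label{field}
\Delta\ln f=-\frac{f^2}{\rho^2}|\nabla\omega|^2,\qquad
\nabla\cdot\Big(\frac{f^2}{\rho^2}\nabla\omega\Big)=0 .
\end{equation}
Static solutions have $\omega=0$ and $f=e^{2\lambda}$ with $\lambda$ harmonic, for example
\begin{equation}\label{linear}
\lambda=\int_0^\infty e^{-kz}\left[A(k)J_0(k\rho)+B(k)Y_0(k\rho)\right]dk .
\end{equation}
Each harmonic $\lambda$ also gives the rotating solutions of Papapetrou \cite{Pap},
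\begin{equation}\label{pap}
f=\frac{e^{2\lambda}}{1+\alpha^2e^{4\lambda}},\qquad
\omega_z=4\alpha\rho\lambda_\rho,\qquad \omega_\rho=-4\alpha\rho\lambda_z .
\end{equation}
Witten \cite{Wit} wrote this class as Hankel transforms of the two real functions $A$ and $B$. He also observed that one can start from $\omega$, provided that
\begin{equation}\label{stokes}
L\omega\equiv\omega_{\rho\rho}-\rho^{-1}\omega_\rho+\omega_{zz}=0 .
\end{equation}

The class is narrow. Its asymptotically flat rotating members have zero mass, so it contains neither the Kerr metric nor the exterior of a rotating star. Below, both the transform and the passage from $\omega$ to the metric are carried over to the full system (\ref{field}).

\section{General Stationary Solutions}

Introduce the twist potential $\chi$ and the Ernst potential $\xi$ by
\begin{equation}\label{twist}
\omega_\rho=-\frac{\rho\chi_z}{f^2},\qquad \omega_z=\frac{\rho\chi_\rho}{f^2},\qquad
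f+i\chi=\frac{1-\xi}{1+\xi}.
\end{equation}
Then $f>0$ means $|\xi|<1$, and the vacuum equations become \cite{Ernst}
\begin{gather}
(1-|\xi|^2)\Delta\xi+2\bar\xi\,\nabla\xi\cdot\nabla\xi=0,\label{ernst}\\
\mu_\rho=\rho\,\frac{|\xi_\rho|^2-|\xi_z|^2}{(1-|\xi|^2)^2},\qquad
\mu_z=2\rho\,\frac{\operatorname{Re}(\xi_\rho\bar\xi_z)}{(1-|\xi|^2)^2}.\label{mu}
\end{gather}
The standard matrix form of (\ref{ernst}) is
\begin{equation}\label{chiral}
\nabla\cdot(g^{-1}\nabla g)=0,\qquad
g=\frac1{1-|\xi|^2}\begin{pmatrix}1+|\xi|^2&2\xi\\2\bar\xi&1+|\xi|^2\end{pmatrix}.
\end{equation}

These equations can be reduced to a linear integral equation \cite{HE,Sib}, or to the factorization of a matrix function \cite{Ward,BM,Ani}. The difficulty is to know at which points $(\rho,z)$ the linear problem is solvable. For general data, Alekseev \cite{Alek} obtained a convergent iteration near a reference point, Ansorg et al.\ \cite{Ans} proved solvability for sufficiently weak fields, and B\"ackdahl \cite{Back} proved existence near infinity for prescribed multipole moments. Global information is available for special data: rational or triangular matrices \cite{CC1,CC2}, and the hyperelliptic solutions \cite{KR}. The factorization does fail on ergosurfaces \cite{CC1}. The existence question is reviewed in \cite{CC2}.

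I shall use the factorization method, with the usual derivation of the field equation from it \cite{Ward,BM}. The added ingredient is a positivity property, which settles solvability for arbitrary functions of modulus less than 1.

For a holomorphic function $s(w)$ put $s^*(w)=\overline{s(\bar w)}$ and
\begin{equation}\label{XG}
X=\begin{pmatrix}0&s\\s^*&0\end{pmatrix},\qquad G=(1+X)^{-1}(1-X),\qquad
w=z+\frac\rho2\Big(\zeta-\frac1\zeta\Big).
\end{equation}
Two contours $\Gamma$ on the $\zeta$ sphere are needed.
\begin{itemize}
\item[(C)] The unit circle, whose positive side is the disc. Then $w$ runs over the segment $I$ from $z-i\rho$ to $z+i\rho$.
\item[(L)] The imaginary axis together with $\infty$, whose positive side is $\operatorname{Re}\zeta>0$. Then $w$ runs over the two rays $z\pm i\rho'$, $\rho'\ge\rho$. Here it is assumed that, locally uniformly in $\operatorname{Re}w$,
\begin{equation}\label{decay}
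s^{(n)}(w)=O(|w|^{-n-1})\quad\text{as }|\operatorname{Im}w|\to\infty,\qquad n=0,1,\dots
\end{equation}
In particular $G=1$ at $\zeta=0$ and $\zeta=\infty$.
\end{itemize}

\medskip\noindent\textbf{Lemma.} \emph{Suppose that $s$ is holomorphic and $|s|<1$ on the segment, or on the rays, for all $(\rho,z)$ in an open set with $\rho>0$. Then there are unique invertible matrices $u(\zeta)$ and $v(\zeta)$, holomorphic on the positive and negative sides of $\Gamma$ respectively and H\"older continuous up to $\Gamma$, such that}
\begin{equation}\label{RH}
v=Gu\ \text{ on }\Gamma,\qquad v(\infty)=1 .
\end{equation}
\emph{The matrix $g=u(0)$ is a smooth solution of (\ref{chiral}), of the form shown there with $|\xi|<1$.}

\medskip\noindent\emph{Proof.} The set traced by $w$ is symmetric under conjugation, so $\|X\|=\max(|s|,|s^*|)\le q$ on $\Gamma$ for some $q<1$. For a vector $\phi=(1+X)\psi$,
\begin{equation}
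\operatorname{Re}(\phi^\dagger G\phi)=|\psi|^2-|X\psi|^2\ge(1-q^2)|\psi|^2 .
\end{equation}
A theorem of Gohberg and Krein \cite{GK} states that a H\"older continuous matrix function on a circle, with positive definite Hermitian part, equals $vu^{-1}$ with factors of the kind described. Both contours are circles on the sphere, so $u$ and $v$ exist. By Liouville's theorem they are unique up to a common constant factor on the right. Thus $g=u(0)v(\infty)^{-1}$ for any factorization. Since $\det G=1$, the same theorem gives $\det g=1$.

The derivative of the map $(u,v)\mapsto vu^{-1}$ is $v(v^{-1}\delta v-u^{-1}\delta u)u^{-1}$. With $\delta v(\infty)=0$ it is invertible in the H\"older norm of exponent $1/2$, by the Plemelj formulas. The implicit function theorem shows that $u$ and $v$ depend analytically on $G$ in that norm.

Now $G$ depends smoothly on $\rho$ and $z$. It also depends smoothly on $\nu$ under $\zeta\mapsto e^\nu\zeta$, where $\nu$ is imaginary in case (C) and real in case (L). In case (L) this follows from (\ref{decay}), which makes every parameter derivative of $G$ Lipschitz in $\zeta$ near $0$ and in $1/\zeta$ near $\infty$. Hence $\partial_\rho$, $\partial_z$ and $\zeta\partial_\zeta$, applied to $u$ and $v$, give functions continuous up to $\Gamma$. These vanish at $\zeta=\infty$, and those obtained from $\zeta\partial_\zeta$ also vanish at $\zeta=0$.

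To find the form of $g$, use the Pauli matrices. We have
\[
G(-1/\zeta)=G(\zeta)=\sigma_3G(\zeta)^{-1}\sigma_3,\qquad \overline{G(\bar\zeta)}=\sigma_1G(\zeta)\sigma_1 .
\]
The map $\zeta\mapsto-1/\zeta$ exchanges the sides of $\Gamma$, and conjugation preserves them. Uniqueness therefore gives $g=\sigma_3g^{-1}\sigma_3$ and $\bar g=\sigma_1g\sigma_1$. So $g_{11}=g_{22}$ is real, $g_{21}=\bar g_{12}$, and $g_{11}^2-|g_{12}|^2=1$. Scaling $s$ continuously to zero shows that $g_{11}\ge1$. This is the form (\ref{chiral}), with $\xi=g_{12}/(1+g_{11})$.

Finally, the operators
\[
D_1=\partial_\rho+\rho^{-1}\zeta\partial_\zeta-\zeta\partial_z,\qquad
D_2=\partial_\rho-\rho^{-1}\zeta\partial_\zeta+\zeta^{-1}\partial_z
\]
annihilate $w$, and hence $G$. Thus $u^{-1}D_iu=v^{-1}D_iv$ on $\Gamma$. It follows that $u^{-1}D_1u$ and $\zeta u^{-1}D_2u$ extend to entire functions of $\zeta$. They are $o(|\zeta|)$ at infinity, so they equal their values at $0$:
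\[
D_1u=u\,g^{-1}g_\rho,\qquad D_2u=\zeta^{-1}u\,g^{-1}g_z .
\]
Apply the identity $[D_1,D_2]=\rho^{-1}(D_1-D_2)$ to $u$ and multiply by $u^{-1}$ on the left. The terms independent of $\zeta$ give
\[
-(g^{-1}g_z)_z-(g^{-1}g_\rho)_\rho=\rho^{-1}g^{-1}g_\rho ,
\]
which is (\ref{chiral}). \hfill$\square$

\section{Solutions with a Regular Axis}

On the unit circle $\zeta=e^{i\theta}$ and $w=z+i\rho\sin\theta$. Let $\av{\cdot}$ be the mean over $\theta$, and define $S$ by
\[
Se^{ip\theta}=\sgn(p)\,e^{ip\theta},\qquad \sgn(0)=0 .
\]
The functions $s$ and $s^*$ act by multiplication, and each operator acts on everything to its right. Let $d$ denote hyperbolic distance in the unit disc.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $s$ be holomorphic with $|s|<1$ on an open set $\Omega$ symmetric about the real axis. Let $D$ be the set of points whose segment $I$ lies in $\Omega$, and put $q=\max_I|s|$.}

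\emph{(a) The series}
\begin{equation}\label{main}
\xi=\sum_{n=0}^\infty\av{(sSs^*S)^ns}=\av s+\av{sSs^*Ss}+\cdots
\end{equation}
\emph{converges everywhere in $D$, its $n$th term being at most $q^{2n+1}$ in modulus. The sum is an analytic solution of (\ref{ernst}), axis included, with $\xi(0,z)=s(z)$ and $|\xi|\le q$.}

\emph{(b) The solutions belonging to two such functions satisfy}
\begin{equation}\label{pick}
d\big(\xi_1(\rho,z),\xi_2(\rho,z)\big)\le\max_{w\in I}d\big(s_1(w),s_2(w)\big).
\end{equation}

\emph{(c) Every solution with $|\xi|<1$ that is smooth near a point of the axis is given by (\ref{main}) near that point.}

\medskip\noindent\emph{Proof.} (a) The bound on the terms follows from $\|S\|=1$ in $L^2$. Put $U=(u+v)/2$ and $V=(u-v)/2$, so that (\ref{RH}) reads $V=XU$. Since $u$ has no negative Fourier modes and $v$ has no positive ones,
\[
U=\av U+SV,\qquad \av U=\tfrac12(g+1),\qquad \av V=\tfrac12(g-1).
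\]
Therefore $V=(1-XS)^{-1}X\av U$. Taking the mean gives
\begin{equation}
\av{(1-XS)^{-1}X}=(g-1)(g+1)^{-1}=\begin{pmatrix}0&\xi\\\bar\xi&0\end{pmatrix}.
\end{equation}
The upper right entry of the geometric series on the left is (\ref{main}).

The sum is analytic in $z$ and in $\rho$ of either sign. It is even in $\rho$, because the shift $\theta\mapsto\theta+\pi$ commutes with $S$. So it is analytic across the axis. On the axis $Ss=0$, and $\xi=s(z)$.

For a constant vector $c$, let $\psi=(1-XS)^{-1}Xc$. Then $\psi=X(c+S\psi)$, and $S\psi$ has zero mean. Hence
\begin{equation}\label{bound}
|\av\psi|^2+\|S\psi\|^2=\|\psi\|^2\le q^2\big(|c|^2+\|S\psi\|^2\big).
\end{equation}
This gives $|\av\psi|\le q|c|$, and so $|\xi|\le q$.

(b) The estimate (\ref{bound}) still bounds the series by $q$ if $s$ and $s^*$ are replaced by any two functions of $\theta$ bounded by $q<1$. Put $h=(s_2-s_1)/(1-\bar s_1s_2)$ and $\delta=\max_I|h|$, and suppose $\delta>0$. For $|\tau|<1$ replace $s$ in (\ref{main}) by
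\[
\frac{s_1+\tau h/\delta}{1+\tau\bar s_1h/\delta},
\]
and replace $s^*$ by the same expression built from $s_1^*$ and $s_2^*$. The sum is a holomorphic map of the unit $\tau$ disc into itself. It equals $\xi_1$ at $\tau=0$ and $\xi_2$ at $\tau=\delta$. The Schwarz--Pick lemma gives $d(\xi_1,\xi_2)\le d(0,\delta)$, which is (\ref{pick}).

(c) A smooth solution of the elliptic system (\ref{ernst}) is analytic \cite{Mor}. Its axis value therefore extends to a holomorphic $s$, with $|s|<1$ in a small disc. Write $\xi=\sum\xi_n(z)\rho^{2n}$. Equation (\ref{ernst}) expresses $4(n+1)^2\xi_{n+1}$ through $\xi_0,\dots,\xi_n$ and their derivatives. So there is only one solution with this axis value, and it is (\ref{main}). \hfill$\square$

\medskip
The functions $\omega$ and $\mu$ follow by integrating (\ref{twist}) and (\ref{mu}) outward from the axis.

To exhibit (\ref{main}) as a Hankel transform, take
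\begin{equation}\label{laplace}
s(w)=\int_0^\infty e^{-kw}A(k)\,dk .
\end{equation}
Here $A$ is any \emph{complex} function or measure for which the integral converges absolutely and has modulus below 1 when $\operatorname{Re}w>z_0$. Since $e^{-kw}=e^{-kz}\sum_pJ_p(k\rho)(-\zeta)^p$, in the whole half space $z>z_0$ we have
\begin{align}
\xi&=\sum_{n=0}^\infty\int e^{-(k_0+\dots+k_{2n})z}\,K_n\;A(k_0)\bar A(k_1)A(k_2)\cdots A(k_{2n})\,dk_0\cdots dk_{2n},\label{hankel}\\
K_n&=\sum_{p_1,\dots,p_{2n}}\sgn(p_1\cdots p_{2n})\,J_{-p_1}(k_0\rho)J_{p_1-p_2}(k_1\rho)\cdots J_{p_{2n}}(k_{2n}\rho),
\end{align}
with $K_0=J_0(k_0\rho)$. The kernel $K_n$ is a matrix element of a product of operators of norm 1. Hence $|K_n|\le1$, and the order of integration may be exchanged. The first term of (\ref{hankel}) is the $J_0$ part of (\ref{linear}).

Part (b) also allows $g_{tt}$ to be estimated before the solution is computed, a difficulty raised in \cite{Wit}. Taking $s_2$ constant shows that $\xi$ lies in every closed subdisc of the unit disc that contains $s(I)$. Let the corresponding discs in the $f+i\chi$ plane grow to a half plane. The result is
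\begin{equation}\label{gtt}
g_{tt}(\rho,z)\ge\min_{w\in I}\operatorname{Re}\frac{1-s(w)}{1+s(w)} .
\end{equation}
Constant data give equality in (\ref{pick}) and (\ref{gtt}).

\section{The Second Function and Asymptotically Flat Solutions}

The contour (L) supplies the counterpart of the $Y_0$ term. On it write $\zeta=-iy$ with $y$ real, so that $w=z-\frac i2\rho(y+1/y)$. The role of $S$ is taken by the Hilbert transform
\[
(H\phi)(y)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{\phi(y')\,dy'}{y'-y},
\]
which is unitary on $L^2(dy)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Under the hypotheses of the Lemma in case (L), the series}
\begin{equation}\label{ray}
\frac{\xi}{1-|\xi|^2}=\frac1{2\pi i}\sum_{n=0}^\infty\int_{-\infty}^\infty\big[(sHs^*H)^ns\big](y)\,\frac{dy}y
\end{equation}
\emph{converges geometrically and defines a smooth solution of (\ref{ernst}) with $|\xi|<1$. The values of $s$ on the upper and lower rays may be chosen independently.}

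\medskip\noindent\emph{Proof.} Again $V=XU$, and now $V$ vanishes to first order at $y=0$ and $y=\infty$. The positive side of $\Gamma$ is $\operatorname{Im}y>0$. By Liouville's theorem, $u-1$ and $v-1$ are the two branches of the Cauchy integral of their jump $2V$. Hence $U=1+HV$ and $V=(1-XH)^{-1}X$. Since $V(0)=0$,
\[
g=U(0)=1+\frac1{\pi i}\int V\,\frac{dy}y .
\]
The upper right entry is (\ref{ray}). By (\ref{decay}), $s$ and $s/y$ lie in $L^2$, and $s/y$ lies in $L^1$. For $n\ge1$ the $n$th integral is at most $q^{2n-1}\|s\|\,\|s/y\|$, where $q<1$ is the maximum of $|s|$ on the rays. \hfill$\square$

\medskip
In particular, let $A$ and $B$ be smooth complex functions on $k\ge0$ that decrease rapidly together with their derivatives, and put
\begin{equation}
s(w)=\int_0^\infty e^{-kw}\big[A(k)+i\sgn(\operatorname{Im}w)B(k)\big]dk .
\end{equation}
Integration by parts gives (\ref{decay}). If $|s|<1$ for $\operatorname{Re}w>0$, the solution exists for all $\rho>0$ and $z>0$. The half lines $y>0$ and $y<0$ turn $e^{-kw}$ into $\frac12e^{-kz}H_0^{(1)}(k\rho)$ and $\frac12e^{-kz}H_0^{(2)}(k\rho)$. The first term of (\ref{ray}) is therefore exactly the integral (\ref{linear}). There are now four free real functions in place of two.

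The same formula reaches the whole exterior of a sphere. The coefficients $m_n$ below are those from which Fodor, Hoenselaers and Perj\'es \cite{FHP} compute the multipole moments. For real $m_0$, the mass is $m_0$ and the angular momentum is $\operatorname{Im}m_1$.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that}
\begin{equation}\label{moments}
s(w)=\sum_{n=0}^\infty m_nw^{-n-1}
\end{equation}
\emph{converges and has modulus less than 1 for $|w|>R$. Then (\ref{ray}) extends to an analytic solution with $f>0$ in the whole region $r>R$. It equals $s(z)$ on the upper axis and $-s(z)$ on the lower axis. For large $r$ it is a convergent power series in $1/r$ with smooth angular coefficients, beginning with $m_0/r$, which may be differentiated termwise. If $m_0$ is real, the metric is regular on both halves of the axis.}

\medskip\noindent\emph{Proof.} On the rays $|w|\ge r$, so Theorem 2 applies for $r>R$ and $\rho>0$. To reach the axis, compare the two contours by means of
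\[
\operatorname{Re}w-z=\tfrac12\rho\,(1-|\zeta|^{-2})\operatorname{Re}\zeta .
\]

If $z>R$, then $G^{\pm1}$ are holomorphic for $\operatorname{Re}w\ge z$. This covers the left half of the unit disc and the right half of its exterior. Start from the factors for (C). Continue $u$ as $G^{-1}v$ into the right half of the exterior, and $v$ as $Gu$ into the left half of the disc. The results are the factors for (L), with the same $u(0)$ and $v(\infty)$. So (\ref{ray}) and (\ref{main}) give the same $\xi$.

If $z<-R$, then $G^{\pm1}$ are holomorphic in the other two regions. Let $u',v'$ be the factors for (C) and the function $-s$, so that $u'=Gv'$. Continue $v'$ into the right half of the disc, and $u'$ into the left half of the exterior. They then serve as $u$ and $v$ respectively for (L). Since $G=1$ at $0$ and $\infty$, we get $g=u'(0)$. Theorem 1 now gives regularity and the stated values on both half axes.

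The value of $\xi$ at radius $r=1/\epsilon$ equals the value on the unit sphere of the solution with data $s(w/\epsilon)=\sum m_n\epsilon^{n+1}w^{-n-1}$. Use (C) near the poles and (L) elsewhere. Analytic dependence on $G$ shows that this value is jointly analytic in $\epsilon$ and the point of the sphere, including $\epsilon=0$. This is the expansion. Its first term solves the linearized equation, which is Laplace's equation, and so is $m_0/r$.

The region $r>R$, $\rho>0$ of the $(\rho,z)$ plane is simply connected, so $\omega$ and $\mu$ exist there. By (\ref{twist}) and (\ref{mu}) they are smooth in $(\rho^2,z)$ and constant on each half axis. If $m_0$ is real then $\chi=O(r^{-2})$, and their changes along a large semicircle are $O(r^{-1})$ and $O(r^{-2})$. Both can therefore be made to vanish on both half axes. \hfill$\square$

\medskip
From now on a solution is called \emph{asymptotically flat} if, far out, it is smooth at the upper axis and its axis value has a convergent expansion (\ref{moments}) with $m_0$ real. Such an expansion always has modulus below 1 for large $|w|$. By Theorem 1(c), these are exactly the solutions of Theorem 3 with real $m_0$.

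\section{Finding the Solution from $\omega$}

Now regard $\omega$ as given, and work where $\rho>0$ and $\nabla\omega\ne0$. Define the vector fields
\begin{equation}
T=\frac{\omega_\rho\partial_\rho+\omega_z\partial_z}{|\nabla\omega|^2},\qquad
N=\rho\,\frac{\omega_\rho\partial_z-\omega_z\partial_\rho}{|\nabla\omega|^2},
\end{equation}
and the functions
\begin{gather}
\kappa=-\frac{L\omega}{|\nabla\omega|^2},\qquad
\beta=\rho^2\,\frac{\nabla\cdot(\kappa\nabla\omega)}{|\nabla\omega|^2},\\
\eta=T\beta-2\kappa\beta+N^2\kappa,\qquad
W=\kappa\,TN\kappa-(T\kappa)(N\kappa).
\end{gather}
All are obtained from $\omega$ by differentiation, and $\kappa$ measures the failure of (\ref{stokes}). The closest earlier elimination that I know of is Cosgrove's \cite{Cos}, which takes $\mu$ as the basic variable.

\medskip\noindent\textbf{Theorem 4.} \emph{(a) Every solution of (\ref{field}) satisfies, wherever $W\neq0$,}
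\begin{equation}\label{inverse}
f^2=\frac{\eta\,TN\kappa-(N\kappa)\big[T\eta-\kappa\eta+(N\kappa)^2\big]}{2W}.
\end{equation}

\emph{(b) For an asymptotically flat solution with $\omega$ not constant, exactly one of the following holds.}
\begin{itemize}
\item[(i)] \emph{It is of the Papapetrou class, $L\omega=0$. Then its mass is zero, and a continuum of solutions share its $\omega$.}
\item[(ii)] \emph{$W\ne0$ on a dense open set. Then any solution of (\ref{field}) with the same $\omega$, on however small an open set, has the same $f$.}
\end{itemize}

\noindent\emph{Proof.} (a) Put $F=f^2$ and $p=N\ln F$. The second equation in (\ref{field}) says that $TF=\kappa F$. By (\ref{twist}), $\chi$ and $\omega$ are local coordinates, in which
\begin{equation}\label{TN}
T=\partial_\omega,\qquad N=-F\partial_\chi,\qquad [T,N]=\kappa N .
\end{equation}
We have $\nabla\ln F=\kappa\nabla\omega+p\,\rho^{-2}|\nabla\omega|^2N$, and the vector field multiplying $p$ has zero divergence. The first equation in (\ref{field}), and the commutator applied to $\ln F$, give respectively
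\[
Np=-2F-\beta,\qquad Tp=\kappa p+N\kappa .
\]
Applying the commutator to $p$ yields the first equation below. Applying $T-\kappa$ to that equation yields the second:
\begin{align}
2\kappa F-(N\kappa)\,p&=\eta,\\
2(T\kappa)F-(TN\kappa)\,p&=T\eta-\kappa\eta+(N\kappa)^2 .
\end{align}
Elimination of $p$ gives (\ref{inverse}).

(b) Substituting (\ref{TN}) and $\kappa=F_\omega/F$ into $W$ gives
\begin{equation}\label{W}
-FW=F_\omega F_{\omega\omega\chi}-F_{\omega\omega}F_{\omega\chi}.
\end{equation}
The right side is unchanged when $F$ is replaced by
\[
\Phi=F+\chi^2-2c\chi-1,
\]
where $c$ is any real constant. It will be evaluated at infinity.

The square of a traceless $2\times2$ matrix is a scalar. So (\ref{chiral}) implies $\Delta g=Eg$ with a real scalar $E=O(r^{-4})$. The functions
\[
\chi/f=-\operatorname{Im}g_{12},\qquad \Phi/f=-2\operatorname{Re}g_{12}+2c\operatorname{Im}g_{12}
\]
obey the same linear equation and tend to zero at infinity. By the expansion in Theorem 3, each either vanishes identically or has a harmonic leading term.

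Since $\omega$ is not constant, $\chi\not\equiv0$. Put $x=z/r$. Up to nonzero factors, the leading terms of $\chi$ and, by (\ref{twist}), of $\omega$ are
\begin{equation}
\chi_0=r^{-l-1}P_l(x),\qquad \omega_0=r^{-l}(1-x^2)P_l'(x).
\end{equation}
Here $P_l$ is a Legendre polynomial, and $l\ge1$ because $m_0$ is real. Take $c=0$, unless the leading term of $\Phi$ is then a multiple of $\chi_0$. In that case choose $c$ to cancel it.

Suppose first that $\Phi\equiv0$. Then $F$ is a function of $\chi$, so $\kappa=0$ and $W=0$. Also $F-1=O(r^{-2})$, so the mass vanishes. Since $L\omega=0$, equations (\ref{pap}) give a solution with this $\omega$ for every $\alpha\ne0$ and every additive constant in $\lambda$. This is case (i).

Otherwise the leading term of $\Phi$ is a multiple of $\Phi_0=r^{-j-1}P_j(x)$ with $j\ne l$. Assume that $W\equiv0$. The vanishing of (\ref{W}) is unaffected by constant rescalings of $\Phi$, $\chi$ and $\omega$. On dilating to $r=\infty$, it therefore holds for $\Phi_0$, $\chi_0$ and $\omega_0$. The limit is legitimate because the Jacobian of $(\chi_0,\omega_0)$ is proportional to the polynomial $Q_2$ below, which is positive on $[-1,1]$.

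Let $Z=\partial\Phi_0/\partial\omega_0$ at fixed $\chi_0$. Writing it as a ratio of Jacobians and using Legendre's equation, we find
\begin{gather}
Z=\frac{r^{\,l-j-1}}{l}\,\frac{Q_1}{Q_2},\\
Q_1=(j+1)P_jP_l'-(l+1)P_j'P_l,\qquad Q_2=(1-x^2)(P_l')^2+(l+1)^2P_l^2 .
\end{gather}
Because $j\ne l$, the degree of $Q_1$ is exactly $j+l-1$, and
\[
Q_1(1)=\tfrac12(j+1)(l+1)(l-j)\ne0 .
\]
The degree of $Q_2$ is exactly $2l$.

The assumption now says that $ZZ_{\omega_0\chi_0}=Z_{\omega_0}Z_{\chi_0}$. So $\ln|Z|$ is locally the sum of a function of $\chi_0$ and a function of $\omega_0$. Applying $r\partial_r$ shows that both are logarithms. Thus $|Z|=C|\chi_0|^{a}|\omega_0|^{b}$, with constants satisfying $(l+1)a+lb=j+1-l$. Differentiation in $x$ gives an identity between rational functions,
\begin{equation}\label{rational}
\frac{Q_1'}{Q_1}-\frac{Q_2'}{Q_2}=a\,\frac{P_l'}{P_l}+b\,\frac{[(1-x^2)P_l']'}{(1-x^2)P_l'} .
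\end{equation}
The residue at $x=1$ gives $b=0$, so $(l+1)a=j+1-l$. The behavior as $x\to\infty$ gives $la=j-l-1$. Subtracting, $a=2$.

Let $x_0$ be a zero of $P_l$. Since $Q_2(x_0)\ne0$, equation (\ref{rational}) requires $Q_1$ to have a double zero there. But $Q_1(x_0)=0$ forces $P_j(x_0)=0$, and then
\[
Q_1'(x_0)=(j-l)P_j'(x_0)P_l'(x_0)\ne0,
\]
because Legendre polynomials have simple zeros. This is a contradiction, so $W\not\equiv0$.

The product of $W$ with a suitable power of $|\nabla\omega|^2$ is analytic for $\rho>0$. Hence $W\ne0$ on a dense open set. Part (a) and continuity then give the uniqueness in (ii). \hfill$\square$

\section{Examples}

A first check of (\ref{main}) can be made near the axis. There $Ss=\rho s'(z)\cos\theta+O(\rho^2)$, and for $n\ge1$ the $n$th term is $-\frac12\rho^2(s')^2\,\bar s^{\,n}s^{n-1}+O(\rho^4)$. Summation gives
\begin{equation}
\xi=s-\frac{\rho^2}4\Big(s''+\frac{2\bar s\,(s')^2}{1-|s|^2}\Big)+O(\rho^4),
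\end{equation}
as (\ref{ernst}) requires.

The regular-axis solutions of \cite{Wit} correspond to
\[
\frac{1-s}{1+s}=\frac1{e^{-2\lambda(0,w)}-i\alpha}.
\]
Their axis values lie on a single geodesic of the unit disc. For these data $G$ is diagonalized by a constant matrix, which is why the problem becomes linear.

Next take $A(k)=me^{iak}$ with $m>0$, so that $s=m/(w-ia)$. This is the axis value of the Kerr potential, and by Theorem 1(c) the series sums to the Kerr solution. For $a\ne0$, Theorem 4 shows that every vacuum metric (\ref{metric}) with the $\omega$ of Kerr has the $f$ of Kerr, and its $\mu$ up to a constant. No boundary or regularity condition on the second metric is needed.

For $a=0$ we have the Schwarzschild solution, and Theorem 3 gives $R=m$. The horizon, where $f=0$, reaches $r=m$ at the ends of the rod. So the radius in Theorem 3 cannot be reduced in general. Moreover $|s|<c$ for $|w|>m/c$, so the bound $|s|<1$ cannot be relaxed to $|s|<c$ for any $c>1$.

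Two of the single-mode examples of \cite{Wit} can be superposed nonlinearly. Let
\[
A(k)=a\,\delta(k-k_1)+ib\,\delta(k-k_2),
\]
with distinct $k_1,k_2>0$ and nonzero real $a,b$ satisfying $|a|+|b|\le1$. The integrals in (\ref{hankel}) become finite sums. The solution is regular for all $z>0$, where
\[
|\xi|\le|a|e^{-k_1z}+|b|e^{-k_2z}.
\]
It is not of the Papapetrou class, since its axis values tend to $0$ without lying on a diameter.

Finally, a mass can be added to the ring example $A(k)=kJ_0(ak)$ of \cite{Wit}. Take $A(k)=(m+i\mathcal Jk)J_0(ak)$ with $m>0$, $a\ge0$ and $\mathcal J$ real. Then
\begin{equation}
s=\frac m{(w^2+a^2)^{1/2}}+\frac{i\mathcal Jw}{(w^2+a^2)^{3/2}} .
\end{equation}
This function is not rational when $a>0$. Theorem 3 gives an asymptotically flat solution with mass $m$ and angular momentum $\mathcal J$. It has no singularity and no ergoregion for $r>R$, where $R>a$ is the unique root of
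\begin{equation}
\frac m{(R^2-a^2)^{1/2}}+\frac{|\mathcal J|R}{(R^2-a^2)^{3/2}}=1 .
\end{equation}
There is no restriction on the sizes of $m$, $\mathcal J$ and $a$.

\section{Conclusion and Comments}

A stationary axisymmetric vacuum field can be built from any holomorphic function of modulus less than 1. Formula (\ref{main}) gives the solution with that axis value. Formula (\ref{ray}) admits a second free function, and also covers the exterior of a sphere. The region of validity, the truncation error and, for (\ref{main}), a lower bound on $g_{tt}$ are all read off from the data. In the opposite direction, (\ref{inverse}) recovers $f$ from $\omega$ without any integration, and it applies to every asymptotically flat rotating field of nonzero mass.

The condition $|s|<1$ is sharp as a general criterion, but a particular solution may continue beyond the region it guarantees. Theorem 2 is not claimed to include every solution with a singular axis. The solutions with $W\equiv0$ have been classified here only in the asymptotically flat case.

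\end{document}
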